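\documentclass[aps,amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\done}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{One-gap Potentials of Prescribed Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that being a limit of Bargmann potentials with eigenvalues in a given negative band is essentially a local property. A function that is within $1/L$ of such a potential on every interval of length $2L$ is within $O(1/L)$, uniformly on the line, of an exactly reflectionless potential, whose band is wider by at most $O(1/L)$. The correction commutes with translations, is exponentially local, and is found by an iteration whose rate does not depend on $x$. As a result, arbitrary pieces of reflectionless potentials can be spliced, and slowly modulated elliptic waves are realized with exactly one-gap spectrum. The examples include potentials with purely absolutely continuous spectrum that are not asymptotically periodic at either end.
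\end{abstract}

\maketitle

{\it Introduction.} This letter concerns the Schr\"odinger operator
\begin{equation}
H_u=-\frac{d^2}{dx^2}+u(x),\qquad -\infty<x<\infty,
\end{equation}
with a real, bounded, continuous potential. Let $G(x,y;E)$ be the kernel of $(H_u-E)^{-1}$. We call $u$ {\it reflectionless} if $\operatorname{Re}G(x,x;E+i0)=0$ for every $x$ and almost every $E>0$. For $0<\alpha<\beta$, let $\B[\alpha,\beta]$ be the set of reflectionless potentials whose spectrum is contained in $[-\beta^2,-\alpha^2]\cup[0,\infty)$. We fix $0<k_1<k_2$ and write
\[
\B=\B[k_1,k_2],\qquad \Sigma=[-k_2^2,-k_1^2]\cup[0,\infty).
\]
A potential is {\it one-gap} if its spectrum is all of $\Sigma$.

Two kinds of elements of $\B[\alpha,\beta]$ are classical. The first are the rapidly decaying Bargmann, or $N$-soliton, potentials~\cite{Bargmann}, of which $\B[\alpha,\beta]$ is the closure under locally uniform convergence. The second are the translates of the elliptic potential $U(x/\ell;\alpha,\beta)$, where
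\begin{equation}
U(\theta;\alpha,\beta)=2\alpha^2\operatorname{sn}^2(\beta\ell\theta,\alpha/\beta)-\alpha^2-\beta^2,\qquad
\ell=\ell(\alpha,\beta)=\int_0^\pi\frac{dt}{\sqrt{\beta^2-\alpha^2\sin^2t}}.\label{ell}
\end{equation}
This potential has period $\ell$, and its spectrum fills both bands. For $(\alpha,\beta)=(k_1,k_2)$ we denote it by $u_0$ and its period by $\ell_0$.

Zakharov, Zakharov and Dyachenko~\cite{ZZD,DZZ} asked for an effective description of the nonperiodic one-gap potentials. They constructed a family of them, now called primitive potentials, from two dressing functions $R_1,R_2$ on the band. The shape of such a potential is found by solving singular integral equations, whose discretization has a condition number exponential in $x$. Nabelek~\cite{Nabelek} showed that finite-gap potentials are primitive. For $R_2=0$ and positive analytic $R_1$, the potential tends to zero at one end and to a fixed translate of $u_0$ at the other~\cite{GGJM}. Elliptic large-time asymptotics with two nonzero dressing functions appear in~\cite{YGW}, and numerical methods for soliton gases in~\cite{BBT}.

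These constructions, like the parametrization of Marchenko~\cite{Marchenko,Kotani,HMR}, start from spectral data. In this letter we start from the desired graph of the potential. We show that it can be prescribed on the whole line, with a uniformly small error, provided only that it looks admissible on intervals of a fixed length. The closest result known to us is due to Doyon~\cite{Doyon}, who cuts a mesoscopic piece out of an $N$-soliton potential under assumptions on its spectrum and density. We go in the opposite direction and assemble infinitely many pieces, at any density up to the maximal one.

\medskip
{\it Patchworks of Bargmann potentials.} For $a>0$ define a norm centered at $x$, and the corresponding distance to $\B$:
\begin{equation}
\|V\|_x=\sup_y e^{-a|x-y|}|V(y)|,\qquad d_V(x)=\inf_{w\in\B}\|V-w\|_x .
\end{equation}
Let $\mathcal U$ be the set of real bounded continuous $V$ with $\sup_x d_V(x)<\delta$. The approximating $w$ may depend on $x$. Unless stated otherwise, constants depend only on $k_1,k_2$, and $C$ may change from line to line.

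\begin{theorem}\label{T1}
There are $a,\delta,C>0$ and a map $\Pi$ on $\mathcal U$ with the following properties. The potential $\Pi V$ is smooth, bounded and reflectionless, with no spectrum in $(-k_1^2/2,0)$. The map $\Pi$ commutes with translations, fixes every $w\in\B$, and satisfies
\begin{equation}
|\Pi V(x)-\Pi\tilde V(x)|\le C\|V-\tilde V\|_x,\qquad |\Pi V(x)-V(x)|\le C\,d_V(x).\label{main}
\end{equation}
\end{theorem}

To locate the spectrum exactly we let the length of the intervals vary. A {\it scale} is a function $L:\R\to[1,\infty)$ with $|L(x)-L(y)|\le|x-y|/2$. A continuous $V$ is a {\it patchwork of scale $L$} if for each $y$ there is a {\it patch} $w_y\in\B$ with
\begin{equation}
|V(x)-w_y(x)|\le 1/L(y)\quad\mbox{for }|x-y|\le L(y).
\end{equation}

\begin{theorem}\label{T2}
There are $L_0,A,C$ such that every patchwork $V$ of scale $L\ge L_0$ lies in $\mathcal U$, and $u=\Pi V$ satisfies $|u(x)-V(x)|\le C/L(x)$. Moreover:

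(a) If $L$ is constant, the spectrum of $H_u$ is within $A/L$ of the union of the spectra of the patches.

(b) If the negative spectrum of each $w_y$ lies in $[-k_2^2+A/L(y),\,-k_1^2-A/L(y)]$, then $u\in\B$, and $-k_1^2$, $-k_2^2$ are not eigenvalues.
\end{theorem}

Conversely, for each constant $L$, every element of $\B$ is a patchwork of translates of a fixed finite list of Bargmann potentials (Lemma~\ref{Ldense}). So, up to $O(1/L)$ in the uniform norm and in the band edges, $\B$ consists exactly of such patchworks. We show at the end that the margin in (b) cannot be omitted.

The proof represents reflectionless potentials as orbits of a differential equation in a Banach space, and patchworks as approximate orbits. Passing from an approximate orbit to an exact one by a right inverse of the linearization is the standard method of shadowing theory~\cite{Pilyugin}; see~\cite{CGP,Tikhomirov} for infinite-dimensional versions without uniqueness. The new step is the construction of this right inverse in Lemma~\ref{Lfund}.

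\medskip
{\it Reflectionless potentials as orbits.} Put $E=-z$ and $k=\sqrt z$, $\operatorname{Re}k>0$. For $E\notin\spec H_u$ let $\psi_\pm$ be the solutions of $\psi''=(u+z)\psi$ that decay at $\pm\infty$, with $\psi_+\psi_-'-\psi_+'\psi_-=2k$. Then $G(x,y)=\psi_+(x)\psi_-(y)/2k$ for $x\ge y$. The function
\[
\gamma(x,z)=\psi_+\psi_-=2kG(x,x;-z)
\]
tends to $1$ as $z\to\infty$ along any ray other than the negative axis. We use the classical equations for products of solutions~\cite{GD}. If $p$ is such a product and $\mathbf p=(p,p',p'')$, then the square of the Wronskian of the factors equals
\begin{equation}
\langle p,p\rangle=\mathbf p\cdot Q\mathbf p,\qquad
Q=\begin{pmatrix}4(u+z)&0&-1\\0&1&0\\-1&0&0\end{pmatrix}.\label{Q}
\end{equation}
Dot and cross products are bilinear throughout. By polarization,
\begin{equation}
\langle\gamma,\gamma\rangle=4z,\qquad \langle\psi_+^2,\psi_-^2\rangle=-8z,\qquad
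\langle\psi_\pm^2,\psi_\pm^2\rangle=\langle\psi_\pm^2,\gamma\rangle=0.\label{gram}
\end{equation}
For differentiable $u$, the functions $\psi_+^2,\gamma,\psi_-^2$ are a basis of solutions of
\begin{equation}
p'''=4(u+z)p'+2u'p.\label{third}
\end{equation}

Let $\Gamma$ be the circle with center $z_c=(k_1^2+k_2^2)/2$ and radius $k_2^2/2$. It separates $[k_1^2,k_2^2]$ from $(-\infty,0]$ and is at distance $k_1^2/2$ from both. Let $W$ be the real Banach algebra of functions on $\Gamma$ with absolutely convergent Fourier series and $f(\bar z)=\overline{f(z)}$. Let $\A\subset W$ consist of the functions analytic outside $\Gamma$, including at infinity, and let $\A_0$ be the ideal of those vanishing at infinity. The projection $\mathcal P:W\to\A_0$ deletes the nonnegative powers of $z-z_c$. With $[f]=(2\pi i)^{-1}\oint_\Gamma f\,dz$ we have
\begin{equation}
\mathcal P(zf)=z\mathcal Pf-[f].\label{Pz}
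\end{equation}
If $f\in\A$ and $f(0)=0$, then $f/z\in\A_0$.

Put $X=\A_0^3$. For $Y=(Y_0,Y_1,Y_2)$ in the affine space $(1,0,0)+X$, set $u=-2[Y_0]$, define $Q$ by~\eqref{Q}, and let
\begin{equation}
F_0(Y)=\bigl(Y_1,\;Y_2,\;4(u+z)Y_1-4[Y_1]Y_0\bigr),\qquad \Phi(Y)=Y\cdot QY-4z .
\end{equation}
The constant terms at infinity cancel, so $F_0$ and $\Phi$ are continuous polynomial maps into $X$ and $\A_0$. The system $Y'=F_0(Y)$ is~\eqref{third} with $p=Y_0$, and differentiation gives $d\Phi\,F_0=0$ identically.

\begin{lemma}\label{Lorbit}
(a) If $u\in\B$, then $Y^u=(\gamma,\gamma',\gamma'')$ solves $Y'=F_0(Y)$, $\Phi(Y)=0$, and $u=-2[\gamma]$ takes values in $[-2k_2^2,0]$.

(b) If $Y$ is a solution of $Y'=F_0(Y)$, $\Phi(Y)=0$ that is bounded on $\R$, then $u=-2[Y_0]$ is smooth, bounded and reflectionless, with no spectrum in $(-k_1^2/2,0)$.
\end{lemma}

{\it Proof.} (a) The Herglotz function $G(x,x;\cdot)$ is positive below $-k_2^2$ and has argument $\pi/2$ on $(0,\infty)$. Its exponential representation gives
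\[
\gamma=\exp\int_0^{k_2^2}\frac{\xi(t)\,dt}{z-t},\qquad 0\le\xi\le1.
\]
So $-\gamma$ is a Herglotz function of $z$, and
\begin{equation}
\gamma(x,z)=1+\int\frac{d\nu_x(t)}{z-t},\qquad \nu_x\ge0,\quad \nu_x(\R)\le k_2^2.\label{nu}
\end{equation}
The measure does not charge the gap $(0,k_1^2)$. An atom at $0$ would give $|G|\sim|E|^{-3/2}$, which is impossible for a Herglotz function. Hence $\gamma-1\in\A_0$. The map $x\mapsto\gamma\in W$ is twice continuously differentiable, so $\gamma',\gamma''\in\A_0$. Letting $z\to\infty$ in $\langle\gamma,\gamma\rangle=4z$ gives $u=-2[\gamma]=-2\nu_x(\R)$. In particular $u\in C^2$, and~\eqref{third} holds.

(b) For nonreal $z$ outside $\Gamma$, $Y_0(\cdot,z)$ is a bounded solution of~\eqref{third}. The function $\gamma$ is bounded, while $\psi_\pm^2$ tends to zero at $\pm\infty$ and is unbounded at $\mp\infty$. Thus $Y_0=c(z)\gamma$, and $\Phi=0$ gives $c^2=1$. By continuity and the limits $z\to\pm i\infty$, $c=1$. So for every $x$ the function $G(x,x)=Y_0/2k$ is imaginary for $E>0$, and is real and analytic for $-k_1^2/2<E<0$.\done

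We also need to control the resolvent from local information. The first step is the usual argument with a partition of unity.

\begin{lemma}\label{Lloc}
For every $B$ there is $A\ge1$ with the following property. Let $|V|\le B$, $E\in\mathbb C$, $|E|\le B$, and let $L$ be a scale. Suppose that for each $y$ there is $w_y\in\B$ with $|V-w_y|\le B/L(y)$ on $|x-y|\le L(y)$, and that $D_y=\dist(E,\spec H_{w_y})\ge A/L(y)$. Then $E$ is not an eigenvalue of $H_V$, and $\dist(E,\spec H_V)\ge A^{-1}\inf_yD_y$.
\end{lemma}

{\it Proof.} Choose $y_j$, $j\in\mathbb Z$, with $y_{j+1}=y_j+L_j/2$, where $L_j=L(y_j)$. Then $3/4\le L_{j+1}/L_j\le5/4$, and $I_j=[y_{j-1},y_{j+1}]$ lies within $L_j$ of $y_j$. Take smooth $\chi_j$ supported in $I_j$ with $\sum\chi_j^2=1$ and $|\chi_j'|+|\chi_j''|\le C/L_j$. For $\varphi\in H^2(\R)$ and $r=(H_V-E)\varphi$,
\[
(H_{w_{y_j}}-E)\chi_j\varphi=\chi_jr+(w_{y_j}-V)\chi_j\varphi-2\chi_j'\varphi'-\chi_j''\varphi .
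\]
In $L^2(I_j)$ we have $\|\varphi'\|\le C(\|\varphi\|+\|\varphi''\|)\le C(\|\varphi\|+\|r\|)$, with $C$ depending on $B$. Therefore
\[
D_{y_j}\|\chi_j\varphi\|_{L^2}\le C\|r\|_{L^2(I_j)}+CL_j^{-1}\|\varphi\|_{L^2(I_j)}.
\]
Square, sum, and use $\|\varphi\|_{L^2(I_j)}^2\le\sum_{|i-j|\le1}\|\chi_i\varphi\|_{L^2}^2$. For large $A$ the last terms are absorbed on the left, and $\sum_jD_{y_j}^2\|\chi_j\varphi\|_{L^2}^2\le A^2\|r\|_{L^2}^2$. Both claims follow.\done

Let $\Omega$ be the annulus of points within $k_1^2/4$ of $\Gamma$. A bounded set of analytic functions on $\Omega$, symmetric under conjugation, is bounded and precompact in $W$.

\begin{lemma}\label{Lgreen}
There are $b\in(0,1/2]$, $\delta_0$ and $C$ such that the following holds if $a\le b$ and $\delta\le\delta_0$. For $V\in\mathcal U$ and $i,j\in\{0,1\}$, the products $\psi_+^{(i)}(x)\psi_-^{(j)}(y)$ are analytic on $\Omega$, and are bounded there by $Ce^{-b(x-y)}$ for $x\ge y$. At $y=x$, the products for $V,\tilde V\in\mathcal U$ differ by at most $C\|V-\tilde V\|_x$.
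\end{lemma}

{\it Proof.} Fix a large constant $L$ and take $\delta_0e^L\le1/L$. For any $a\le1$, each $V\in\mathcal U$ is then a patchwork of scale $L$. By Lemma~\ref{Lloc}, $-\Omega$ is at a fixed positive distance from $\spec H_V$. The Combes--Thomas estimate~\cite{CT} gives $\|1_I(H_V+z)^{-1}1_{I'}\|\le Ce^{-b\dist(I,I')}$ for intervals $I,I'$. For $I=[x,x+1]$ and $I'=[y-1,y]$ the left side is $\|\psi_+\|_{L^2(I)}\|\psi_-\|_{L^2(I')}/2|k|$. These norms control the Cauchy data at $x$ and $y$, which proves the first claim. By the resolvent identity, differentiated at most once in each variable, the differences are at most $C\int e^{-2b|x-t|}|V-\tilde V|(t)\,dt$. This proves the second.\done

Since $\B\subset\mathcal U$, the closure $\Lambda$ of $\{Y^w(x):w\in\B,\ x\in\R\}$ is compact.

\medskip
{\it The linearized equation.} We first make the constraint $\Phi=0$ attracting, a device familiar from constrained mechanics~\cite{Baumgarte}. For $\mathbf h=(h_0,h_1,h_2)\in X$, differentiation gives
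\begin{equation}
d\Phi\,\mathbf h=-2\,Y\cdot J\mathbf h,\qquad
J\mathbf h=\bigl(h_2-4(u+z)h_0+4[h_0]Y_0,\;-h_1,\;h_0\bigr),\label{J}
\end{equation}
and $J$ is an automorphism of $X$. On $\Lambda$ the vector $Y|_{z=0}\in\R^3$ is nonzero, since otherwise $Y\cdot QY=4z$ would have a double zero. Near $\Lambda$ we may therefore define
\begin{equation}
\mathbf e=\frac{Y}{|Y|^2}\bigg|_{z=0}\in\R^3,\qquad
\mathbf c=\mathbf e+\frac{1-\mathbf e\cdot Y}{4z}\,QY\in\A^3,\qquad
N\varphi=-\tfrac12J^{-1}(\varphi\,\mathbf c)\quad(\varphi\in\A_0).
\end{equation}
Then $d\Phi\,N\varphi=(\mathbf c\cdot Y)\varphi$, and $\mathbf c\cdot Y=1$ wherever $\Phi=0$. Put
\begin{equation}
F=F_0-N\Phi .
\end{equation}
Fix $\rho_0>0$ so small that, on the $\rho_0$-neighborhood $\mathcal O$ of $\Lambda$, the maps $F$ and $N$ are bounded with two derivatives and $|\mathbf c\cdot Y-1|\le1/2$ on $\Gamma$. Along a solution of $Y'=F(Y)$ in $\mathcal O$ we have $\Phi'=-(\mathbf c\cdot Y)\Phi$. So $|\Phi(x,z)|\le e^{-(x-y)/2}|\Phi(y,z)|$ for $y<x$ and $z\in\Gamma$. Letting $y\to-\infty$, we see that {\it a solution that stays in $\mathcal O$ for all $x$ has $\Phi=0$}, and Lemma~\ref{Lorbit}(b) applies to it.

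\begin{lemma}\label{Lfund}
For each $u\in\B$ there are operators $\mathcal G_u(x)$ on $X$, $x\neq0$, such that
\[
\mathcal G_u'=dF(Y^u)\,\mathcal G_u,\qquad \mathcal G_u(+0)-\mathcal G_u(-0)=I,\qquad \|\mathcal G_u(x)\|\le C_0e^{-b|x|},
\]
with $C_0$ independent of $u$.
\end{lemma}

{\it Proof.} Write $Y=Y^u$. Along this orbit $dF=dF_0-N\,d\Phi$. The system $\mathbf h'=dF_0\,\mathbf h$ says that $\mathbf h=(h,h',h'')$ and
\begin{equation}
h'''=4(u+z)h'+2u'h+4q\gamma'+2q'\gamma,\qquad q=-2[h].\label{lin}
\end{equation}

{\it Step 1: a supply of solutions.} Let $p(x)\in W$ be any solution of~\eqref{third}. Put $P=\mathcal Pp$, $\mathbf P=(P,P',P'')$ and $h=\gamma P'-\gamma'P$. Then $q=-2[h]=-2[P']$, and by~\eqref{Pz}
\[
P'''=4(u+z)P'+2u'P+2q .
\]
With $v=\gamma'P''-\gamma''P'$, this equation and~\eqref{third} for $\gamma$ give
\[
h'=\gamma P''-\gamma''P,\qquad h''=v+4(u+z)h+2q\gamma,\qquad v'=-2u'h+2q\gamma'.
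\]
Differentiating the middle identity yields~\eqref{lin}. The first two identities also show that
\begin{equation}
J\mathbf h=Y\times\mathbf P.\label{cross}
\end{equation}
By~\eqref{J}, $d\Phi\,\mathbf h=0$. Hence $\mathbf h'=dF\,\mathbf h$ as well.

{\it Step 2: every tangent vector splits.} Fix a point $y$ and a vector $\mathbf h\in X$ with $d\Phi\,\mathbf h=0$ at $Y=Y(y)$. Define
\begin{equation}
\mathbf v=(J\mathbf h)\times\mathbf c\in X,\qquad s=\mathbf v\cdot QY\in\A,\qquad
\mathbf p=\mathbf v-\frac{s-s(0)\,\mathbf e\cdot Y}{4z}\,Y-s(0)\,Q^{-1}\mathbf e .\label{split}
\end{equation}
The fraction lies in $\A_0$ because its numerator vanishes at $z=0$. The last term is a polynomial in $z$ because $\det Q=-1$, so $\mathcal P$ annihilates it. Thus $\mathcal P\mathbf p$ differs from $\mathbf v$ by a multiple of $Y$, and
\[
Y\times\mathcal P\mathbf p=(Y\cdot\mathbf c)J\mathbf h-(Y\cdot J\mathbf h)\,\mathbf c=J\mathbf h .
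\]
Moreover, $Y\cdot QY=4z$ gives $\mathbf p\cdot QY=0$. So the solution $p$ of~\eqref{third} with data $\mathbf p$ at $y$ satisfies $\langle p,\gamma\rangle=0$, and by~\eqref{gram}
\[
p=p_++p_-,\qquad p_\pm(x)=-\frac{\langle p,\psi_\mp^2\rangle}{8z}\,\psi_\pm(x)^2 .
\]
Evaluate the brackets at $y$. Then $p_\pm(x)$ and its first two derivatives are linear in $\mathbf p$, with coefficients quadratic in the products of Lemma~\ref{Lgreen}. Their norms in $W$ are therefore at most $Ce^{-2b|x-y|}\|\mathbf h\|$ for $\pm(x-y)\ge0$.

Let $\mathbf h_\pm$ be the solutions obtained from $p_\pm$ in Step 1. By~\eqref{cross}, $\mathbf h_+(y)+\mathbf h_-(y)=\mathbf h$. Set $\mathcal S(x,y)\mathbf h=\pm\mathbf h_\pm(x)$ for $\pm(x-y)>0$. This solves the linearized system for $x\ne y$, jumps by $\mathbf h$ at $y$, and has norm at most $Ce^{-2b|x-y|}\|\mathbf h\|$.

{\it Step 3: arbitrary vectors.} Given $\mathbf h\in X$, put
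\[
\varphi=d\Phi(Y(0))\mathbf h,\qquad \mathbf n(x)=e^{-x}N(Y(x))\varphi,\qquad \mathbf r=\mathbf n'-dF\,\mathbf n .
\]
Then $d\Phi\,\mathbf n=e^{-x}\varphi$ and $\|\mathbf r(x)\|\le Ce^{-x}\|\mathbf h\|$. Differentiating $d\Phi\,F_0=0$ gives $(d\Phi\,\mathbf n)'=d\Phi(\mathbf n'-dF_0\,\mathbf n)$. Hence $d\Phi\,\mathbf r=(d\Phi\,\mathbf n)'+d\Phi\,\mathbf n=0$. Step 2 thus applies to $\mathbf r(y)$ and to $\mathbf h-\mathbf n(0)$, and
\[
\mathcal G_u(x)\mathbf h=\mathcal S(x,0)\bigl(\mathbf h-\mathbf n(0)\bigr)+1_{x>0}\,\mathbf n(x)-\int_0^\infty\mathcal S(x,y)\mathbf r(y)\,dy
\]
has the required properties.\done

{\it Construction of the potential.} We now prove Theorem~\ref{T1}. Take a smooth cutoff $0\le\chi\le1$, supported in $[-T,T]$ and equal to $1$ on $[1-T,T-1]$, with $|\chi'|\le2$. For $w\in\B$ put $g_w=\chi\mathcal G_w$. Fix $T\ge2$ with $2C_0e^{-b(T-1)}\le1/(16T)$. Then fix $\rho<\rho_0/2$ so small that
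\begin{equation}
\|g_w'(t)-dF(Y)g_w(t)\|\le\frac1{8T}\qquad\mbox{if }0<|t|\le T,\quad\|Y-Y^w(t)\|\le2\rho.\label{small}
\end{equation}
By the Arzel\`a--Ascoli theorem, there are finitely many $w_j\in\B$ such that every $Y^w$ is within $\rho/4$ of some $Y^{w_j}$ on $[-T,T]$. Set $a=\min(b,T^{-1}\ln2)$. The number $\delta$ is chosen last.

For $V\in\mathcal U$, use its solutions $\psi_\pm$ on $\Gamma$ to define an approximate orbit
\begin{equation}
Z_V=(1,0,0)+\mathcal P\bigl(\gamma,\;\gamma',\;2\psi_+'\psi_-'+2(z-2[\gamma])\gamma\bigr).
\end{equation}
We have $\gamma''=2\psi_+'\psi_-'+2(V+z)\gamma$ and $(\psi_+'\psi_-')'=(V+z)\gamma'$. So $Z_V$ is continuously differentiable, $Z_w=Y^w$ for $w\in\B$, and by Lemma~\ref{Lgreen}
\begin{equation}
\|Z_V(x)-Z_{\tilde V}(x)\|+\|Z_V'(x)-Z_{\tilde V}'(x)\|\le C\|V-\tilde V\|_x.\label{ZLip}
\end{equation}
Take $\tilde V\in\B$ here. For small $\delta$ we obtain $\|Z_V'-F(Z_V)\|\le C\delta$ on $\R$. We also obtain that, for each $y$, one of the numbers
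\[
\Delta_j(y)=\max_{|t|\le T}\|Z_V(y+t)-Y^{w_j}(t)\|
\]
is at most $\rho/2$. Define the weights $\vartheta_j=(\rho-\Delta_j)_+/\sum_i(\rho-\Delta_i)_+$, whose denominator is at least $\rho/2$. For bounded continuous $f:\R\to X$ let
\begin{equation}
\mathcal Kf(x)=\sum_j\int g_{w_j}(x-y)\,\vartheta_j(y)f(y)\,dy .
\end{equation}
The unit jump of $g_{w_j}$ gives $(\mathcal Kf)'=f+\mathcal K'f$, where $\mathcal K'$ is defined in the same way with the pointwise derivatives $g_{w_j}'$. Thus $Y=Z_V+\mathcal Kf$ solves $Y'=F(Y)$ exactly when
\begin{equation}
f=\mathcal T_Vf,\qquad \mathcal T_Vf=F(Z_V+\mathcal Kf)-Z_V'-\mathcal K'f.\label{fix}
\end{equation}

Consider the ball $\sup\|f\|\le\rho/(2TC_0)$, on which $\|\mathcal Kf\|\le\rho$. If $\vartheta_j(y)\ne0$ and $|x-y|\le T$, then $Y(x)$ is within $2\rho$ of $Y^{w_j}(x-y)$. In particular $Y(x)\in\mathcal O$. The derivative of $\mathcal T_V$ has kernel
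\[
\sum_j\vartheta_j(y)\bigl(dF(Y(x))\,g_{w_j}(x-y)-g_{w_j}'(x-y)\bigr),
\]
so~\eqref{small} yields
\begin{equation}
\|\mathcal T_Vf(x)-\mathcal T_V\tilde f(x)\|\le\tfrac14\sup_{|y-x|\le T}\|f(y)-\tilde f(y)\|.\label{contr}
\end{equation}
Since $\|\mathcal T_V0\|\le C\delta$, for small $\delta$ the map $\mathcal T_V$ is a contraction of the ball. Let $f_V$ be its fixed point, let $Y$ be the corresponding orbit, and define
\[
\Pi V=-2[Y_0].
\]
The orbit stays in $\mathcal O$, so $\Pi V$ has the properties listed in Lemma~\ref{Lorbit}(b). Every step commutes with translations. For $w\in\B$ we have $f_w=0$ and $\Pi w=w$.

It remains to prove~\eqref{main}. For a fixed $f$ in the ball, $\mathcal Kf(x)$ and $\mathcal T_Vf(x)$ are Lipschitz functions of $Z_V,Z_V'$ restricted to $[x-2T,x+2T]$. By~\eqref{ZLip}, they change by at most $C\|V-\tilde V\|_x$ when $V$ is replaced by $\tilde V$. Use the norms $\|\cdot\|_x$ also for $X$-valued functions. Since $e^{aT}\le2$, inequality~\eqref{contr} gives
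\[
\|f_V-f_{\tilde V}\|_x\le\tfrac12\|f_V-f_{\tilde V}\|_x+C\|V-\tilde V\|_x .
\]
The first inequality in~\eqref{main} follows. Taking $\tilde V\in\B$ in it gives the second. Theorem~\ref{T1} is proved.

For Theorem~\ref{T2}, note that $|V-w_y|\le2k_2^2+1$ everywhere. For large $L_0$,
\[
d_V(y)\le\max\bigl(1/L(y),\,(2k_2^2+1)e^{-aL(y)}\bigr)=1/L(y)\le\delta/2 .
\]
So $|u-V|\le C/L$. For $|x-y|\le L(y)$ we have $L(x)\ge L(y)/2$, and hence $|u-w_y|\le C/L(y)$ there. Lemma~\ref{Lloc}, applied to $u$, provides $A$ and proves (a). For (b), enlarge $L_0$ so that $A/L_0\le k_1^2/2$. Let $E\le-k_1^2/2$ lie outside $(-k_2^2,-k_1^2)$. Then $D_y\ge A/L(y)$ for all $y$, and $\inf D_y>0$ unless $E$ is a band edge. So $E$ is not an eigenvalue, and it lies outside the spectrum unless it is a band edge. The interval $(-k_1^2/2,0)$ is excluded by Theorem~\ref{T1}. Theorem~\ref{T2} is proved.

\medskip
{\it Splicing.} We recall Marchenko's theorem~\cite{Marchenko,Kotani,HMR}. The reflectionless potentials with spectrum in $[-\beta^2,\infty)$ form a compact set under locally uniform convergence. The formulas
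\[
\frac{\psi_\pm'(0)}{\psi_\pm(0)}=M(\pm k),\qquad M(k)=-k+\int\frac{d\sigma(t)}{k-t}
\]
identify this set homeomorphically with the positive measures on $(-\beta,\beta)$ satisfying $\int d\sigma/(\beta^2-t^2)\le1$, in the weak topology. Measures of finite support correspond to Bargmann potentials. We need to know that the approximation by Bargmann potentials can respect the gap.

\begin{lemma}\label{Ldense}
The set $\B[\alpha,\beta]$ is compact, and the Bargmann potentials contained in it are dense.
\end{lemma}

{\it Proof.} The set is closed by strong resolvent convergence. For one of its elements put
\[
\eta(z)=\frac1{\gamma(0,z)}=\frac{M(-k)-M(k)}{2k}=1+\int\frac{d\sigma(t)}{t^2-z}.
\]
By~\eqref{nu}, $\gamma(0,\cdot)$ is positive for $z>\beta^2$, and is monotone with at most one zero $z_0$ for $z<\alpha^2$. So in $(-\alpha,\alpha)$ the measure $\sigma$ can charge only $\pm\sqrt{z_0}$. Keep this part. Divide $\{\alpha\le|t|<\beta\}$ into short intervals, and on each replace $\sigma$ by an atom with the same mass and the same mean of $t^2$.

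By Jensen's inequality, the new function satisfies $\tilde\eta\ge\eta>0$ for $z>\beta^2$, so the new measure is admissible. Likewise $\tilde\eta\le\eta<0$ on $(z_0,\alpha^2)$. Also $\tilde\eta\ge1$ for $z<z_0$, or for all $z<\alpha^2$ if there is no zero. A number $-k^2$ is an eigenvalue only if $\tilde\eta(k^2)=0$ or both $\pm k$ are atoms. Outside the band the first case is now excluded, and the second would give an eigenvalue of the original potential. Refining the intervals completes the proof.\done

\begin{theorem}\label{T3}
Let $k_1<\alpha<\beta<k_2$ and $\varepsilon>0$. There is a length $D$, depending on these numbers, with the following property. For any closed intervals $I_n$, bounded or not, at mutual distances at least $D$, and any $w_n\in\B[\alpha,\beta]$, there is $u\in\B$ such that
\[
|u(x)-w_n(x)|\le\varepsilon e^{-a\dist(x,\partial I_n)}\qquad\mbox{for all }n\mbox{ and }x\in I_n .
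\]
\end{theorem}

In particular, any two elements of $\B[\alpha,\beta]$ occur as the left and right asymptotics of one potential in $\B$.

{\it Proof.} Fix a large constant $L$. By Lemma~\ref{Ldense} there is a finite list of Bargmann potentials in $\B[\alpha,\beta]$ that approximates every element of this set within $1/L$ on $[-3L,3L]$. Choose $R\ge3L$ so that all of them are at most $1/L$ in modulus for $|x|\ge R$. Put $D=2R+4L+2$.

Let $V=w_n$ on $I_n$. At a right endpoint $p$ of $I_n$, take a potential $v$ from the list, translated by $p$, that approximates $w_n$ on $[p-3L,p+3L]$. Pass from $w_n$ to $v$ by convex interpolation on $[p,p+1]$. Keep $V=v$ up to $p+R+2L$, and pass to zero on the next unit interval. Do the same at left endpoints, and put $V=0$ elsewhere.

A window of length $2L$ that comes within distance $1$ of $I_n$ has the patch $w_n$. A window containing a point at distance at least $R+2L$ from all $I_n$ has the patch $0$. On any other window $V$ equals one of the $v$. So for large $L$, Theorem~\ref{T2}(b) gives $u=\Pi V\in\B$. For $x\in I_n$,
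\[
|u(x)-w_n(x)|\le C\|V-w_n\|_x\le Ce^{-a\dist(x,\partial I_n)}\max(1/L,\,2k_2^2e^{-3aL}),
\]
which proves the claim.\done

{\it Modulated periodic potentials.} Now let the band edges in~\eqref{ell} depend on $x$. Fix $\tau>0$. Let $\alpha(x),\beta(x)$ be Lipschitz functions with $k_1<\alpha$ and $\alpha+\tau\le\beta<k_2$, and put
\begin{equation}
V(x)=U\bigl(\theta(x);\alpha(x),\beta(x)\bigr),\qquad\theta'=\frac1{\ell(\alpha,\beta)},\qquad m=\min(\alpha-k_1,\,k_2-\beta).
\end{equation}

\begin{theorem}\label{T4}
There are $\varepsilon_0,C$, depending on $k_1,k_2,\tau$, such that if $|\alpha'|+|\beta'|\le\varepsilon m^3$ with $\varepsilon\le\varepsilon_0$, then $u=\Pi V$ belongs to $\B$ and $|u(x)-V(x)|\le C\varepsilon m(x)^3$. Moreover:

(a) If $\inf_x(\alpha-k_1+k_2-\beta)=0$, then $\spec H_u=\Sigma$ and $u$ is not almost periodic.

(b) If $\alpha,\beta$ have bounded variation and tend to $k_1,k_2$ as $|x|\to\infty$, then the spectrum $\Sigma$ is purely absolutely continuous of multiplicity two.
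\end{theorem}

{\it Proof.} Let $w_y$ be the elliptic potential with parameters $\alpha(y),\beta(y)$ and phase $\theta(y)$ at $y$. The functions $U$ and $\ell$ are smooth on the compact range of parameters. So, with $\omega=|\alpha'|+|\beta'|$,
\begin{equation}
|V(x)-w_y(x)|\le C(1+|x-y|)\Bigl|\int_y^x\omega\,dt\Bigr|.\label{freeze}
\end{equation}
Take $L=A_1/m$, with the constant $A_1$ so large that $L\ge L_0$ and $A/L\le2k_1m$. Then $w_y$ has the margin required in Theorem~\ref{T2}(b). For small $\varepsilon$ we have $|L'|\le A_1\varepsilon m\le1/2$. On $|x-y|\le L(y)$ this gives $m(x)\le2m(y)$, so~\eqref{freeze} is at most $C\varepsilon A_1^3/L(y)\le1/L(y)$ there. Hence $u\in\B$. From~\eqref{main} and~\eqref{freeze},
\begin{equation}
|u(x)-V(x)|\le C\int e^{-a|x-t|/2}\omega(t)\,dt.\label{err}
\end{equation}
Since $m^{-2}$ is $2\varepsilon$-Lipschitz, $m(t)^2\le m(x)^2(1+2\varepsilon k_2^2|x-t|)$. So~\eqref{err} is at most $C\varepsilon m(x)^3$.

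(a) Choose $y_n$ with $(\alpha,\beta)(y_n)\to(k_1,k_2)$. Then $L(y_n)\to\infty$, and a subsequence of $u(\cdot+y_n)$ converges locally uniformly to a translate of $u_0$. By strong resolvent convergence, $\Sigma\subset\spec H_u$. If $u$ were almost periodic, a further subsequence would converge uniformly, and $\sup u$ would equal $\max u_0=k_1^2-k_2^2$. But where $\theta$ is a half-integer, $V=\alpha^2-\beta^2\ge k_1^2-k_2^2+4k_1m$. For small $\varepsilon$, $u$ exceeds $k_1^2-k_2^2$ there.

(b) We use the familiar bounded-variation argument (compare~\cite{Stolz}). Fix $E\in(-k_2^2,-k_1^2)$ and define $x_n$ by $\theta(x_n)=n$. Let $\mathcal M_n$ be the monodromy matrix of $w_{x_n}$ based at $x_n$. Then $\sum\|\mathcal M_{n+1}-\mathcal M_n\|<\infty$. As $|n|\to\infty$, $\mathcal M_n$ tends to the monodromy matrix of $u_0$, whose trace lies in $(-2,2)$. By~\eqref{err}, $u-V\in L^1$. Together with~\eqref{freeze} and the summability of $x_{n+1}-x_n-\ell(\alpha(x_n),\beta(x_n))$, this shows that the transfer matrix of $u$ over $[x_n,x_{n+1}]$ differs from $\mathcal M_n$ by a summable error.

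The quadratic form $v\mapsto\det(v,\mathcal M_nv)$ is invariant under $\mathcal M_n$, and is uniformly definite for large $|n|$. On the Cauchy data of a real solution at $x_n$, its value therefore changes from $n$ to $n+1$ by a factor $1+\epsilon_n$ with $\sum|\epsilon_n|<\infty$. So all solutions are bounded. On an interval of energies where all solutions are bounded on $\R$, the spectrum is purely absolutely continuous of multiplicity two~\cite{Simon}. The band edges are not eigenvalues, by Theorem~\ref{T2}(b). Finally, $G(x,x)=\gamma/2k$ continues analytically across $(0,\infty)$ and is $O(|E|^{-1/2})$ at $0$. So there is no singular spectrum in $[0,\infty)$, and the multiplicity there is two because $u$ is reflectionless.\done

For examples, take $\alpha=k_1+m$, $\beta=k_2-m$ and a large constant $R$. If $m=(R+\varepsilon|x|)^{-\mu}$ with $0<\mu\le1/2$, part (b) applies. Since $\partial_\alpha\ell>0>\partial_\beta\ell$, we get
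\[
u(x)=u_0(x-\phi(x))+o(1),\qquad \phi(x)\sim c\operatorname{sgn}(x)|x|^{1-\mu},\quad c>0,\qquad |x|\to\infty .
\]
This potential has the same spectrum, spectral type and multiplicity as $u_0$. Its phase shift is unbounded, so it approaches no periodic function at either end.

Next let $m=(R+\varepsilon\zeta(x))^{-1/2}$, where $\zeta(x)$ is the distance to the nearest point of a homogeneous Poisson process. Let $\theta(0)$ be independent and uniform on $[0,1]$. Then $V$ is a stationary process, and so is $u=\Pi V$. By part (a), this statistically homogeneous reflectionless potential is almost surely one-gap and not almost periodic.

Theorem~\ref{T4} produces every density of wells $1/\ell$ below $1/\ell_0$. This threshold is sharp, by the known bound for soliton condensates~\cite{ElTovbis,KT}, which we recall. Take an ergodic translation-invariant measure on $\B$, and let $dn(\kappa)$ be its density of states at $E=-\kappa^2$. By~\cite{JM}, the Lyapunov exponent is the real part of an analytic function that equals $k+o(1)$ as $k\to+\infty$ and whose derivative in $k$ is the mean of $\gamma$. By~\eqref{nu} this mean is $1+\int2\kappa\,dn/(k^2-\kappa^2)$. Integrating, and using that the exponent is nonnegative, we find
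\[
\int_{k_1}^{k_2}\ln\Bigl|\frac{k+\kappa}{k-\kappa}\Bigr|\,dn(\kappa)\le k,\qquad k_1\le k\le k_2,
\]
with equality for $u_0$. The kernel is the Green function of the right half-plane. Integration against the Green equilibrium measure of $[k_1,k_2]$ shows that the mass of $n$ is at most $1/\ell_0$.

It follows that Theorem~\ref{T2}(b) needs a margin. As $\lambda\downarrow1$, the function $V_\lambda=\lambda^2u_0(\lambda x)$ is a patchwork of translates of $u_0$ of arbitrarily large scale. Suppose that $\sup|u-V_\lambda|<k_1^2/2$. By Sturm comparison, $u$ and all limits of its translates have integrated density of states $\lambda/\ell_0>1/\ell_0$ at $E=-k_1^2/2$. Hence $u\notin\B$.

\medskip
{\it Conclusion.} Reflectionless one-gap potentials can be designed directly in the variable $x$. The iteration~\eqref{fix} reduces the error by a factor of four at each step, uniformly on the line. By~\eqref{main}, the value $\Pi V(x)$ is determined to accuracy $\varepsilon$ by $V$ on an interval of length $O(\ln(1/\varepsilon))$. The same inequality and translation invariance show that $\Pi$ preserves periodicity and almost periodicity. The exponential loss of conditioning in $x$ reported in~\cite{ZZD} does not occur in this description, although we have not evaluated the constants or made numerical tests.

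The proof uses the gap to separate the band from the positive spectrum by the circle $\Gamma$, so it does not cover $k_1=0$. It also remains to find dressing functions $R_1,R_2$ for the potentials of Theorem~\ref{T4}, and an analogue of the splitting~\eqref{split} for the Dirac operator.

\begin{thebibliography}{99}

\bibitem{Bargmann} V. Bargmann, Rev. Mod. Phys., {\bf 21}, 488, 1949

\bibitem{ZZD} D. Zakharov, V. Zakharov and S. Dyachenko, {\it Nonperiodic one-gap potentials in quantum mechanics,} arXiv:1505.05806, 2015

\bibitem{DZZ} S. Dyachenko, D. Zakharov and V. Zakharov, Physica D, {\bf 333}, 148, 2016

\bibitem{Nabelek} P. Nabelek, {\it Algebro-geometric finite gap solutions to the Korteweg--de Vries equation as primitive solutions,} arXiv:1907.09667, 2019

\bibitem{GGJM} M. Girotti, T. Grava, R. Jenkins and K. McLaughlin, Commun. Math. Phys., {\bf 384}, 733, 2021

\bibitem{YGW} D. Yan, X. Geng and J. Wei, {\it Large-time asymptotics of a new KdV soliton gas,} arXiv:2606.10721, 2026

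\bibitem{BBT} C. Ballew, D. Bilman and T. Trogdon, {\it Long-time computations of KdV and mKdV soliton gases,} arXiv:2612.02725, 2026

\bibitem{Marchenko} V. Marchenko, in {\it What is integrability?,} Springer, 273, 1991

\bibitem{Kotani} S. Kotani, J. Math. Phys. Anal. Geom., {\bf 4}, 490, 2008

\bibitem{HMR} I. Hur, M. McBride and C. Remling, Trans. Amer. Math. Soc., {\bf 368}, 1251, 2016

\bibitem{Doyon} B. Doyon, {\it Where solitons are in a KdV soliton gas,} arXiv:2605.18093, 2026

\bibitem{Pilyugin} S. Pilyugin, {\it Shadowing in dynamical systems,} Lecture Notes in Math., {\bf 1706}, 1999

\bibitem{CGP} P. Cirilo, B. Gollobit and E. Pujals, {\it Generalized hyperbolicity for linear operators,} arXiv:1907.01146, 2019

\bibitem{Tikhomirov} S. Tikhomirov, {\it Generalized hyperbolicity for diffeomorphisms of Banach spaces,} arXiv:2510.05499, 2025

\bibitem{GD} I. Gelfand and L. Dikii, Russian Math. Surveys, {\bf 30}, no.~5, 77, 1975

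\bibitem{CT} J.-M. Combes and L. Thomas, Commun. Math. Phys., {\bf 34}, 251, 1973

\bibitem{Baumgarte} J. Baumgarte, Comput. Methods Appl. Mech. Eng., {\bf 1}, 1, 1972

\bibitem{Stolz} G. Stolz, J. Reine Angew. Math., {\bf 416}, 1, 1991

\bibitem{Simon} B. Simon, Proc. Amer. Math. Soc., {\bf 124}, 3361, 1996

\bibitem{ElTovbis} G. El and A. Tovbis, Phys. Rev. E, {\bf 101}, 052207, 2020

\bibitem{KT} A. Kuijlaars and A. Tovbis, Nonlinearity, {\bf 34}, 7227, 2021

\bibitem{JM} R. Johnson and J. Moser, Commun. Math. Phys., {\bf 84}, 403, 1982

\end{thebibliography}
\end{document}
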